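\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheoremstyle{ital}{2ex}{2ex}{\itshape}{}{\bfseries}{:}{ }{}
\newtheoremstyle{upr}{2ex}{2ex}{}{}{\bfseries}{:}{ }{}
\theoremstyle{ital}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{upr}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\para}{\medskip\par\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
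\newcommand{\E}{\mathcal{E}}
\newcommand{\TD}{T^\Delta}
\newcommand{\hA}{\widehat{A}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\begin{center}
{\Large\bf Diagonal $p$-permutation functors\\[.5ex] in arbitrary characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be a prime. Bouc and Y\i lmaz described the essential algebras and the simple diagonal $p$-permutation functors when the primes other than $p$ are invertible in the coefficient ring. We remove this assumption. For every commutative ring $\R$ and every finite group $G$, we decide whether the essential algebra $\E_\R(G)$ vanishes, and we give a presentation of it.

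This leads to a classification of the simple functors over $\R$. Over an algebraically closed field of characteristic $\ell\neq 0,p$, they correspond to quintuples $(L,u,Q,\alpha,W)$. The two new parameters are an $\ell$-group $Q$ of automorphisms of the $p$-group $L$, and a class $\alpha\in H^2(Q,k^\times)$.

We also compute all evaluations of all simple functors. As an application, functorial equivalence in characteristic $\ell$ preserves the $\ell$-part of the K\"ulshammer--Puig class of a block, whereas functorial equivalence in characteristic $0$ or $p$ need not.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, and a non-zero commutative ring $\R$ with 1. Bouc and Y\i lmaz \cite{BY20,BY22} attach to these data an $\R$-linear category $\R pp_k^\Delta$:
\begin{itemize}
\item It has one object for each finite group.
\item A morphism from $H$ to $G$ is an $\R$-linear combination of classes of diagonal $p$-permutation $(kG,kH)$-bimodules.
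\item Morphisms are composed by tensoring over the middle group algebra.
\end{itemize}
The $\R$-linear functors from this category to $\R$-modules are the \emph{diagonal $p$-permutation functors over $\R$}. Every block of a finite group gives such a functor, and two blocks are \emph{functorially equivalent over $\R$} when their functors are isomorphic.

The simple functors were found in \cite{BY22} over an algebraically closed field of characteristic 0, and in \cite{BY24} in characteristic $p$. They are controlled by the \emph{essential algebras} $\E_\R(G)$, obtained from the endomorphisms of $G$ by killing those which factor through smaller groups. When every prime other than $p$ is invertible in $\R$, it is shown in \cite{BY24} that $\E_\R(G)\ne0$ exactly when $G=L\rtimes\gen u$ for a \emph{$D^\Delta$-pair} $(L,u)$, that is, a finite $p$-group with a $p'$-automorphism. More recently, Boltje, Bouc and Y\i lmaz \cite{BBY} rebuilt the whole functor category from $D^\Delta$-pairs, over integral domains which contain the $p'$-roots of unity and the inverses of the $p'$-integers.

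These results leave out the ring $\Z$, and all fields of characteristic $\ell\neq0,p$. For such coefficients, \cite{BY24} gives only necessary conditions for $\E_\R(G)\neq 0$. In the present paper we determine the essential algebras, the simple functors, and their evaluations, with no assumption on $\R$.

It turns out that $D^\Delta$-pairs must be replaced by \emph{triples} $(L,A,\alpha)$, where $A$ is an elementary $p'$-group of automorphisms of $L$, and $\alpha\in H^2(A,k^\times)$. We show (Corollary~\ref{nonvanishing}) that $\E_\R(G)\neq0$ if and only if the following hold:
\begin{itemize}
\item $G=L\rtimes K$, where $L$ is a $p$-group and $K$ is an elementary $p'$-group.
\item $C_K(L)$ is cyclic, and contained in $Z(K)\cap[K,K]$.
\item If $K$ has a non-cyclic Sylow $q$-subgroup, then $q$ is not invertible in $\R$.
\end{itemize}
In that case $\E_\R(G)$ is a product of matrix algebras over explicit quotients of group algebras (Theorem~\ref{structure}).

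In Section~5 we classify the simple functors over any $\R$ (Theorem~\ref{classification}). Over an algebraically closed field $\F$ of characteristic $\ell$, the parameters become quintuples $(L,u,Q,\alpha,W)$, where $A=\gen u\times Q$ for an $\ell$-group $Q$ and an $\ell'$-element $u$ (Theorem~\ref{quintuples}). A single formula gives the evaluations in all characteristics (Theorem~\ref{evaluation}). We make it explicit for $\ell\neq p$ (Theorem~\ref{cross}) and for $\ell\in\{0,p\}$ (Theorem~\ref{equal}). For $\ell=p$, the latter formula extends \cite[Theorem 6.11]{BY24} from $u=1$ to arbitrary $u$, and it amends the formula printed in \cite[Theorem 5.25]{BY24} (see Remark~\ref{amend}).

Section~6 contains examples. We exhibit a simple functor with two non-isomorphic minimal groups, and we interpret the dimensions obtained for $W=\F$ (Corollary~\ref{trivial W}). We then show that the new simple functors detect K\"ulshammer--Puig classes (Corollary~\ref{KP}), which the previously known ones can fail to do (Proposition~\ref{example}).

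Our plan is that of \cite{BY24}, from which we take the use of the Boltje--K\"ulshammer induction theorem and the idea of expressing evaluations as traces of images of Cartan maps. The condition on $C_K(L)$, the product of matrix algebras, and the comparison of orders in Proposition~\ref{key} have close counterparts in the work of Boltje and Co\c skun on fibered biset functors \cite[Proposition 1.3 and Sections 6, 7, 10]{BC}.

\section{Notation and terminology}
We use the following conventions.
\begin{itemize}[label=$\blacktriangleright$,leftmargin=3ex,itemsep=0.4ex]
\item Modules over $k$ are finite dimensional. The letter $\F$ denotes a field, of characteristic $\ell\geq0$. When $\ell=0$, all integers count as prime to $\ell$, and only the trivial group counts as an $\ell$-group.
\item For a group $G$, we write $G^\natural=\Hom(G,k^\times)$, and $k_\chi$ for the module afforded by $\chi\in G^\natural$. If $G$ is an abelian $p'$-group, $e_\chi$ is the corresponding primitive idempotent of $kG$. Conjugation by $g$ is $i_g$, and $M_G$ is the space of coinvariants of a $kG$-module $M$.
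\item $\Inj(L,G)$ is the set of injective homomorphisms $L\to G$. For $L\leq H$ and $\varphi\in\Inj(L,G)$, we set $\Delta_\varphi(L)=\{(\varphi(x),x)\mid x\in L\}$, and $\Delta(L)=\Delta_{\Id}(L)$. Such subgroups of $G\times H$ are called \emph{diagonal}. The projections of $G\times H$ are $p_1$ and $p_2$.
\item A $(kG,kH)$-bimodule $U$ is a $k(G\times H)$-module by $(g,h)u=guh^{-1}$, and its $k$-dual $U^*$ is a $(kH,kG)$-bimodule. The group $\TD(G,H)$ is free abelian on the indecomposable $p$-permutation bimodules with diagonal vertices. We write $\circ$ for the tensor product, and $\R\TD(G,H)=\R\otimes_\Z\TD(G,H)$.
\item $I(G)=\sum_{|G_0|<|G|}\TD(G,G_0)\circ\TD(G_0,G)$, and $\E_\R(G)=\R\otimes_\Z\big(\TD(G,G)/I(G)\big)$.
\item If $b$ is a central idempotent of $kG$, then $kGb$ is an idempotent endomorphism of $G$. We regard $(G,b)$ as an object of the idempotent completion of $\R pp_k^\Delta$, and we set $\Sf(G,b)=kGb\cdot\Sf(G)$ for a functor $\Sf$. Functorial equivalence is isomorphism of such objects. A \emph{minimal group} of $\Sf$ is a group $G$ of least order with $\Sf(G)\neq0$.
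\item A finite group is \emph{elementary} if it is nilpotent and has at most one non-cyclic Sylow subgroup.
\end{itemize}
Besides Clifford theory and the basic facts on coprime action, blocks and Brauer characters, we need the following results.

\para\label{broue} Let $U$ be a $p$-permutation $k\Gamma$-module and $D$ be a $p$-subgroup of $\Gamma$. By \cite{Br}, the Brauer quotient $U[D]$ has as a basis the fixed points of any $D$-stable basis of $U$, and $U^*[D]\cong U[D]^*$. For $U$ indecomposable, $U[D]\neq0$ if and only if $D$ lies in a vertex of $U$. The map $U\mapsto U[D]$ is a bijection from the indecomposable $p$-permutation modules with vertex $D$ to the indecomposable projective $k[N_\Gamma(D)/D]$-modules. If $D\trianglelefteq\Gamma$, then $E\mapsto E_D\cong E^D$ is a bijection from the indecomposable projective $k\Gamma$-modules to those of $k[\Gamma/D]$ (see \cite[Lemma 5.21]{BY24}).

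\para\label{monomial} For $Y\leq G\times H$ and $\chi\in Y^\natural$, set $[Y,\chi]=\Ind_Y^{G\times H}k_\chi$. The trivial source case of \cite[Theorem 3.3]{BK} (restated as \cite[Theorem 3.3]{BY24}) reads as follows. \emph{An indecomposable bimodule in $\TD(G,H)$ with vertex $D_0$ is an integral combination of bimodules $[Y,\chi]$, where $Y=D\rtimes T$, with $D\leq D_0$ and $T$ an elementary $p'$-group.} By transitivity of induction, $[Y,\chi]=U_0\circ kH$ for some $U_0\in\TD(G,p_2(Y))$. Likewise $[Y,\chi]$ factors through $p_1(Y)$.

\para\label{general} The map $\Sf\mapsto\Sf(H,e)$ is a bijection from the simple functors not vanishing at $(H,e)$ to the simple modules over the endomorphism algebra of $(H,e)$, both up to isomorphism. If $\Sf$ is simple and $\Sf(H,e)=V\neq 0$, then $\Sf(G,b)$ is isomorphic to the image of
$$\Hom\big((H,e),(G,b)\big)\otimes V\to\prod_wV,\qquad x\otimes v\mapsto\big((w\circ x)v\big)_w,$$
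where $w$ runs through a spanning set of $\Hom\big((G,b),(H,e)\big)$. This holds in any linear category (see \cite{Bo}, and \cite[Sections 2 and 5.2]{BY24}).

\para\label{trace} For an $\F\Gamma$-module $M$, let $\Tr_1^\Gamma(M)$ be the image of $\sum_{g\in\Gamma}g$ on $M$. If $M_0$ is a module over a subgroup $\Gamma_0$, then $\Tr_{\Gamma_0}^\Gamma$ induces an isomorphism $\Tr_1^{\Gamma_0}(M_0\otimes M)\cong\Tr_1^\Gamma\big((\Ind_{\Gamma_0}^\Gamma M_0)\otimes M\big)$.

\section{A vanishing condition for $\E_\R(G)$}
We first introduce the objects which take over from $D^\Delta$-pairs.

\begin{definition}
A \emph{triple} $X=(L,A,\alpha)$ consists of a finite $p$-group $L$, an elementary $p'$-subgroup $A$ of $\Aut(L)$, and a class $\alpha\in H^2(A,k^\times)$. Two triples are isomorphic if some isomorphism $L\to L'$ carries $(A,\alpha)$ to $(A',\alpha')$.
\end{definition}

We identify $A$ with its image in $\Out(L)$. By the Schur--Zassenhaus theorem, the triples with first term $L$ are classified by the conjugacy classes of pairs $(A,\alpha)$ in $\Out(L)$.

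\para\label{realization} Choose a central extension $1\to k^\times\to\hA\to A\to1$ of class $\alpha$, and let $\hA$ act on $L$ through $A$. Let $B_X$ be the quotient of the group algebra of $L\rtimes\hA$ in which $k^\times\leq\hA$ is identified with the scalars. It has a basis $\{x\hat a\mid x\in L,\ a\in A\}$, where $\hat a$ is a chosen lift of $a$.

For a second triple $X'$, let $\Iso(X,X')$ be the set of pairs $f=(\gamma,\theta)$, where $\gamma:L\to L'$ is an isomorphism with $\gamma A\gamma^{-1}=A'$, and $\theta:\hA\to\hA'$ is an isomorphism which is the identity on $k^\times$ and lifts $a\mapsto\gamma a\gamma^{-1}$. This set is non-empty if and only if $X\cong X'$. Each $f$ defines an isomorphism of algebras $B_X\to B_{X'}$.

Let $K$ be a finite subgroup of $\hA$ with $k^\times K=\hA$. Then $K$ is a nilpotent $p'$-group, and $Z=K\cap k^\times=C_K(L)$ is a cyclic central subgroup of $H=L\rtimes K$. Let $\lambda:Z\to k^\times$ be the inclusion, and $e=e_\lambda$. The natural map $kHe\to B_X$ is onto, hence bijective by dimensions. Since the central idempotents of $kH$ lie in $kC_H(L)=k[Z(L)\times Z]$, the algebra $kHe$ is a block. We call $(H,e)$ a \emph{realization} of $X$, and we say that it is \emph{minimal} if $Z\leq[K,K]$.

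Conversely, let $H=L\rtimes K$, where $K$ is an elementary $p'$-group and $Z=C_K(L)$ is central in $K$. A faithful character $\lambda\in Z^\natural$ gives the extension $(K\times k^\times)/\{(z,\lambda(z)^{-1})\mid z\in Z\}$ of $K/Z$. So it gives a triple $X(H,\lambda)$, of which $(H,e_\lambda)$ is a realization.

\begin{lemma}\label{minimal}
Let $X$ be a triple, and set $|X|=|L|\,|A|\,o(\alpha)$, where $o(\alpha)$ is the order of $\alpha$.
\begin{enumerate}
\item There is a minimal realization of $X$. Any realization $(H,e)$ satisfies $|H|\geq|X|$, with equality if and only if it is minimal. In that case $K$ is elementary, and it is cyclic if and only if $A$ is.
\item Let $(H,e)$ and $(H',e')$ be realizations of $X$ and $X'$, and let $f\in\Iso(X,X')$. Let $B_f$ be the left $kH'$-module $B_{X'}$, on which $kH$ acts on the right through $f$. Then $B_f$ is an indecomposable bimodule in $\TD(H',H)$, with vertex of order $|L|$. Moreover $B_f\circ B_{g}\cong B_{fg}$ and $B_{\Id}=kHe$. In particular $(H,e)$ and $(H',e')$ are isomorphic objects.
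\end{enumerate}
\end{lemma}
\begin{pf}
1. The centre of $\hA$ has finite index, so $Z_0=k^\times\cap[\hA,\hA]$ is finite by Schur's theorem. We have $\alpha^n=1$ if and only if the map $c\mapsto c^n$ on $k^\times$ extends to a homomorphism $\hA\to k^\times$. As $k^\times$ is divisible, this happens if and only if that map kills $Z_0$. Hence $|Z_0|=o(\alpha)$.

In any realization $[K,K]=[\hA,\hA]$, so $Z_0=Z\cap[K,K]$. This gives the inequality and the case of equality. The divisible subgroup $k^\times/Z_0$ of $\hA/[\hA,\hA]$ has a complement, and the preimage $K$ of this complement gives a minimal realization. Finally, consider any minimal realization. If a Sylow subgroup of $A$ is cyclic, then the corresponding Sylow subgroup of $K$ is abelian. It therefore meets $Z\leq[K,K]$ trivially, so it is cyclic.

2. Write $f=(\gamma,\theta)$. The Sylow $p$-subgroup $L'\times L$ of $H'\times H$ permutes the standard basis of $B_{X'}$, and
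\begin{equation}\label{restriction}
B_f\cong\bigoplus_{a\in A'}\Ind_{\Delta_{a\gamma}(L)}^{L'\times L}k\qquad\text{as $k(L'\times L)$-modules}.
\end{equation}
So $B_f$ is a diagonal $p$-permutation bimodule, with $B_f[\Delta_\gamma(L)]\ne0$. It is indecomposable because $B_{X'}$ is a block. The formula for $B_f\circ B_g$ is the usual one for bimodules twisted by algebra isomorphisms.
\end{pf}

\begin{definition}
A finite group $G$ is \emph{reduced} if $G=L\rtimes K$, where $L$ is a $p$-group, $K$ is an elementary $p'$-group, and $C_K(L)$ is a cyclic subgroup of $Z(K)\cap[K,K]$.
\end{definition}

Thus the reduced groups are the groups of the minimal realizations of triples.

\begin{proposition}\label{necessary}
\begin{enumerate}
\item If $\E_\R(G)\neq0$, then $G$ is reduced.
\item If $G=L\rtimes K$ is reduced, then the identity element of $\E_\R(G)$ is the sum of the images of the bimodules $kGe_\lambda$, where $\lambda$ runs through the faithful characters of $C_K(L)$.
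\end{enumerate}
\end{proposition}
\begin{pf}
Let $M$ be an abelian normal $p'$-subgroup of a finite group $G$, and let $\mu\in M^\natural$ have stabilizer $G_\mu$. The sum $\varepsilon$ of the conjugates of $e_\mu$ satisfies $kG\varepsilon\cong kGe_\mu\otimes_{kG_\mu}e_\mu kG$. So $kG\varepsilon\in I(G)$ if $G_\mu\neq G$. If $G_\mu=G$ and $N=\ker\mu$, then $kGe_\mu\cong kGe_\mu\otimes_{k[G/N]}kGe_\mu$. Both factors are summands of $k[G/N]$, hence diagonal $p$-permutation bimodules, as $N$ is a $p'$-group. So $kGe_\mu\in I(G)$ if $N\neq1$.

It follows that $kG\equiv\sum kGe_\mu$ modulo $I(G)$, where $\mu$ runs through the faithful $G$-stable characters of $M$. This proves Assertion 2. It also shows that if $\E_\R(G)\neq0$, then every abelian normal $p'$-subgroup of $G$ is cyclic and central.

Assume now that $\E_\R(G)\ne0$. By~\ref{monomial} we have $G=p_1(Y)$ for some $Y=D\rtimes T$. So $G=L\rtimes K$, with $K$ an elementary $p'$-group (see also \cite[Corollary 3.4]{BY24}). Set $Z=C_K(L)$ and $Z_1=Z\cap Z(K)$. If $Z\neq Z_1$, then, as $K$ is nilpotent, some $m\in Z\setminus Z_1$ is central modulo $Z_1$. The group $\gen{m,Z_1}$ is then abelian, normal in $G$ and not central, a contradiction. So $Z$ is central, hence cyclic.

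If $Z\not\leq[K,K]$, then for each faithful $\lambda$ the pair $(G,e_\lambda)$ is a non-minimal realization of $X(G,\lambda)$. By Lemma~\ref{minimal}, $kGe_\lambda$ factors through a smaller group. Thus $kG\in I(G)$, which is again a contradiction.
\end{pf}

\section{A presentation of $\E_\R(G)$}
In this section $X=(L,A,\alpha)$ is a triple, with a minimal realization $(H,e)$. We keep the notation $K,Z,\lambda$ of~\ref{realization}.

\begin{notation}
Let $\Aut(X)=\Iso(X,X)$. Let $\Inn(X)$ be the normal subgroup formed by the conjugations by elements of $C_L(A)\times\hA\leq L\rtimes\hA$, and set $\Out(X)=\Aut(X)/\Inn(X)$. We identify $\chi\in A^\natural$ with $\big(\Id,\ t\mapsto\chi(t)t\big)\in\Aut(X)$. The stabilizer of $(A,\alpha)$ in $\Out(L)$ is denoted by $N(X)$.
\end{notation}

\begin{lemma}\label{out}
\begin{enumerate}
\item There is an exact sequence
$$1\to A^\natural\to\Out(X)\to N(X)/A\to1.$$
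\item For $f,g\in\Aut(X)$, we have $B_f\cong B_g$ if and only if $f=g$ in $\Out(X)$.
\end{enumerate}
\end{lemma}
\begin{pf}
1. The group $\Aut(X)$ maps onto the stabilizer of $(A,\alpha)$ in $\Aut(L)$, with kernel $A^\natural$. This stabilizer maps onto $N(X)$, since the complements of $\Inn(L)$ in $\Inn(L)A$ are conjugate. If $x\in L$ and $i_x$ normalizes $A$, then $[i_x,A]\leq\Inn(L)\cap A=1$, so $x\in C_L(A)Z(L)$ by coprime action. Hence the kernel of $\Aut(X)\to N(X)/A$ is $A^\natural\Inn(X)$. If $xt\in C_L(A)\times\hA$ acts trivially on $L$, then $t\in k^\times$, so $xt$ acts trivially on $\hA$. Thus $A^\natural\cap\Inn(X)=1$.

2. We may assume that $g=\Id$. Clearly $B_f\cong B_{\Id}$ for $f\in\Inn(X)$. Conversely, let $f=(\gamma,\theta)$ satisfy $B_f\cong B_{\Id}$. By~\eqref{restriction}, we have $\gamma\in\Inn(L)A$, so we may assume that $f=\chi\in A^\natural$. Now $B_\chi[\Delta(L)]=kZ(L)$, and $(t,t)\in\Delta(K)$ acts by $\chi(t)^{-1}$ on its coinvariants under $Z(L)\times1$. So $\chi=1$.
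\end{pf}

\begin{notation}
\begin{enumerate}
\item For a subgroup $S$ of prime order of $A^\natural$, let $\sigma_S=\sum_{\chi\in S}\chi$. Conjugation in $\Out(X)$ permutes these elements. We set
$$\Lambda_\R(X)=\R\Out(X)\Big/\sum_S\R\Out(X)\,\sigma_S.$$
\item For a finite group $G$, let $\TD(G,X)=\TD(G,H)\circ kHe$, and define $\TD(X,G)$ and $\TD(X',X)$ similarly. The group $\TD(G,X)$ has as a basis the indecomposable bimodules $U$ with $Ue=U$. Their vertices have order at most $|L|$, and $\Omega_X(G)$ is the set of those for which equality holds.
\item The group $\Out(X)$ acts on the right on this basis, and on $\Omega_X(G)$, by $Uf=U\circ B_f$. Thus $Uf$ is $U$ with its right action twisted by $f$. In particular $U\chi\cong U\otimes k_{\chi^{-1}}$ for $\chi\in A^\natural$, viewed as a character of $G\times H$.
\item Let $J_X(G)=\sum_{H_0<H}\TD(G,H_0)\circ kHe$, where $H_0$ runs through the proper subgroups of $H$. Then $J_X$ is a subfunctor of $\TD(-,X)$.
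\end{enumerate}
\end{notation}

\begin{lemma}\label{J}
The group $J_X(G)$ is spanned by
\begin{enumerate}[label=(\alph*)]
\item the indecomposable bimodules in $\TD(G,X)$ which are not in $\Omega_X(G)$, and
\item the sums of the orbits on $\Omega_X(G)$ of the subgroups of prime order of $A^\natural$.
\end{enumerate}
\end{lemma}
\begin{pf}
The elements (a) lie in $J_X(G)$ by~\ref{monomial}. Let $S=\gen\chi$ have prime order, let $H_0$ be the kernel of $\chi$ in $H$, and let $U\in\Omega_X(G)$. Since $U\otimes_{kH_0}kH\cong\bigoplus_{s\in S}Us$, the sum of a free orbit lies in $J_X(G)$. If instead $U\chi\cong U$, there is $\rho\in\GL(U)$ with $\rho y=\chi(y)y\rho$ for all $y\in G\times H$. The generalized eigenspaces $U_c$ of $\rho$ satisfy $yU_c=U_{\chi(y)c}$. So the indecomposable module $U$ is induced from $G\times H_0$, and $U\in J_X(G)$.

Conversely, let $U=U_0\otimes_{kH_0}kHe$, where $H_0<H$ and $U_0$ is a diagonal $p$-permutation bimodule. If $L\not\leq H_0$, all indecomposable summands of $U$ are of type (a). Otherwise, since $H/L$ is nilpotent, $H_0$ lies in a normal subgroup of prime index of $H$, and this subgroup contains $[K,K]\geq Z$. So some $\chi\in A^\natural$ of prime order is trivial on $H_0$. Then $U\chi\cong U$, so $U$ is a sum of $\gen\chi$-orbit sums of indecomposable bimodules.
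\end{pf}

The next result is the central step.

\begin{proposition}\label{key}
\begin{enumerate}
\item If $|G|<|X|$, then $\TD(G,X)=J_X(G)$.
\item Let $(H',e')$ be a minimal realization of a triple $X'$ with $|X'|=|X|$. Modulo $J_X(H')$, the group $\TD(X',X)$ is spanned by the bimodules $B_f$, for $f\in\Iso(X,X')$.
\end{enumerate}
\end{proposition}
\begin{pf}
1. Let $Y=D\rtimes T$ be as in~\ref{monomial}, and suppose that $[Y,\chi]e\notin J_X(G)$. Then $p_2(Y)=H$, so $D=\Delta_\varphi(L)$ for some $\varphi\in\Inj(L,G)$. After conjugation by $1\times L$, we have $p_2(T)=K$. Each $(s,t)\in T$ satisfies $i_s\varphi=\varphi i_t$. So $K_1=p_1(T)$ normalizes $\varphi(L)$, and $A$ is a quotient of $K_1$. Since $Z\leq[K,K]$, this gives
$$|K_1:[K_1,K_1]|\geq|A:[A,A]|=|K:[K,K]|.$$
Let $(1,t)\in T$. Then $t\in Z$, so $(1,t)$ is central in $G\times H$. It acts on the non-zero module $[Y,\chi]e$ both by $\chi(1,t)$ and by $\lambda(t)^{-1}$. If moreover $(1,t)\in[T,T]$, then $\lambda(t)=1$, that is $t=1$. So $p_1$ is injective on $[T,T]$, and
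$$|[K_1,K_1]|=|[T,T]|\geq|[K,K]|.$$
Hence $|G|\geq|\varphi(L)K_1|\geq|L||K|=|X|$.

2. Take $G=H'=L'\rtimes K'$, and suppose that $U=e'[Y,\chi]e\notin J_X(H')$. The above applies, and $|H'|=|X|$ forces $H'=\varphi(L)\rtimes K_1$. Thus $\varphi(L)=L'$, and after conjugation by $L'\times1$ we have $K_1=K'$. Then $\varphi A\varphi^{-1}=A'$, and
$$\widetilde T:=T(Z'\times Z)=\{(t',t)\in K'\times K\mid i_{t'}\varphi=\varphi i_t\}.$$
Set $\widetilde Y=D\rtimes\widetilde T$. The central subgroup $Z'\times Z$ acts on $\Ind_Y^{\widetilde Y}k_\chi$ without multiplicities. So $U\cong[\widetilde Y,\widetilde\chi]$ for a character $\widetilde\chi$ which restricts to $\lambda'\times\lambda^{-1}$ on $Z'\times Z$. Because of this, the formula
$$\theta(ct)=c\,\widetilde\chi(t',t)^{-1}\,t'\qquad\big(c\in k^\times,\ (t',t)\in\widetilde T\big)$$
gives a well defined homomorphism $\theta:\hA\to\hA'$, and $f=(\varphi,\theta)\in\Iso(X,X')$. The group $\widetilde Y$ acts by $\widetilde\chi$ on the generator $1$ of $B_f$, so $B_f$ is a quotient of $U$. Both have dimension $|L||A|$, hence $U\cong B_f$.
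\end{pf}

\begin{theorem}\label{structure}
Let $\R$ be any commutative ring.
\begin{enumerate}
\item The map $f\mapsto B_f$ induces an isomorphism of algebras
$$\Lambda_\R(X)\cong kHe\circ\E_\R(H)\circ kHe.$$
Every indecomposable bimodule in $\TD(X,X)$ other than the $B_f$ lies in $I(H)$.
\item Let $G=L\rtimes K$ be reduced. Let $X_1,\dots,X_r$ represent the isomorphism classes of the triples $X(G,\lambda)$, for faithful $\lambda\in C_K(L)^\natural$, and let $n_i$ be the number of $\lambda$ with $X(G,\lambda)\cong X_i$. Then
$$\E_\R(G)\cong\prod_{i=1}^r\Mat_{n_i}\big(\Lambda_\R(X_i)\big).$$
\end{enumerate}
\end{theorem}
\begin{pf}
It suffices to treat $\R=\Z$. Since $J_X$ is a subfunctor, Assertion 1 of Proposition~\ref{key} gives $I(H)\circ kHe=J_X(H)$.

1. By Lemma~\ref{out}, the $B_f$ form a free $\Out(X)$-orbit in $\Omega_X(H)$. By Lemma~\ref{J}, the group $\TD(H,X)/J_X(H)$ is therefore the direct sum of two subgroups. The first is spanned by the $B_f$, and is isomorphic to $\Lambda_\Z(X)$. The second is spanned by the other indecomposable bimodules. By Assertion 2 of Proposition~\ref{key}, the image of $\TD(X,X)$ is the first summand. Both claims follow, the map being multiplicative by Lemma~\ref{minimal}.

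2. By Proposition~\ref{necessary}, the images $\varepsilon_\lambda$ of the $kGe_\lambda$ are orthogonal idempotents of $\E_\Z(G)$ with sum 1. If $X(G,\lambda)\cong X(G,\mu)$, then $\varepsilon_\lambda$ and $\varepsilon_\mu$ are isomorphic, by Lemma~\ref{minimal}. If not, then $\varepsilon_\mu\E_\Z(G)\varepsilon_\lambda=0$, by Proposition~\ref{key}. Now apply Assertion 1.
\end{pf}

\begin{corollary}\label{nonvanishing}
The algebra $\E_\R(G)$ is non-zero if and only if $G=L\rtimes K$ is reduced, and every prime $q$ for which $K$ has a non-cyclic Sylow $q$-subgroup is a non-unit of $\R$. More precisely, let $G$ be reduced.
\begin{enumerate}
\item If $K$ is cyclic, then $\E_\R(G)$ is a free $\R$-module of positive rank.
\item If $K$ has a non-cyclic Sylow $q$-subgroup, then $\E_\R(G)$ is a free $\R/q\R$-module of positive rank.
\end{enumerate}
\end{corollary}
\begin{pf}
Let $X=X(G,\lambda)$. By Lemma~\ref{out}, $\Lambda_\Z(X)$ is free of rank $|N(X):A|$ over the ring $\Z A^\natural/(\sigma_S)_S$. This ring is the tensor product of the analogous rings attached to the Sylow subgroups of $A^\natural=K^\natural$. A cyclic Sylow subgroup of order $n$ contributes $\Z[x]/(\Phi_n)$, where $\Phi_n$ is the cyclotomic polynomial. This factor is non-zero and free over $\Z$.

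In case 2, the Sylow $q$-subgroup $\Pi$ of $A^\natural$ has a subgroup $\Pi_0\cong C_q\times C_q$. If $S_1,\dots,S_{q+1}$ are the subgroups of order $q$ of $\Pi_0$, then $q=\sum_i\sigma_{S_i}-\sigma_{S_1}\sigma_{S_2}$. So $\Pi$ contributes a $\Z/q\Z$-algebra, which is non-zero because it maps onto $\Z/q\Z$ by augmentation. Now use Theorem~\ref{structure} and Proposition~\ref{necessary}.
\end{pf}

In case 2, the annihilator of $\E_\Z(G)$ is thus exactly $q\Z$. The bound in \cite[Theorem 3.6]{BY24} was $|K|^2\,\E_\R(G)=0$.

\section{The simple functors}
\para Let $X$ be a triple with minimal realization $(H,e)$, and let $V$ be a simple $\Lambda_\R(X)$-module. In other words, $V$ is a simple $\R\Out(X)$-module killed by all the $\sigma_S$. By Theorem~\ref{structure} and~\ref{general}, there is a unique simple functor $\Sf_{X,V}$ with value $V$ at $(H,e)$. By Lemma~\ref{minimal}, it does not depend on the realization. We say that $(X,V)$ and $(X',V')$ are isomorphic if some $f\in\Iso(X,X')$ carries $V$ to a module isomorphic to $V'$.

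\begin{theorem}\label{classification}
Let $\R$ be any commutative ring. The map $(X,V)\mapsto\Sf_{X,V}$ is a bijection from the isomorphism classes of such pairs to the isomorphism classes of simple diagonal $p$-permutation functors over $\R$. The minimal groups of $\Sf_{X,V}$ are the groups of the minimal realizations of $X$.
\end{theorem}
\begin{pf}
We have $\TD(X,G)\circ J_X(G)\subseteq I(H)$, so $J_X(G)\otimes V$ is killed by the map of~\ref{general}. By Proposition~\ref{key}, $\Sf_{X,V}(G)=0$ for $|G|<|X|$. By the same proposition, if $\Sf_{X,V}$ is non-zero at a minimal realization of a triple $X'$ with $|X'|=|X|$, then $X'\cong X$. So the functor $\Sf_{X,V}$ determines first $|X|$, then $X$, then $V$.

Let $\Sf$ be any simple functor, and $G$ be any minimal group of $\Sf$. Then $\Sf(G)$ is a non-zero $\E_\R(G)$-module. By Proposition~\ref{necessary}, $G$ is reduced, and $V=\Sf(G,e_\lambda)\neq0$ for some faithful $\lambda$. The pair $(G,e_\lambda)$ is a minimal realization of $X=X(G,\lambda)$. By~\ref{general} and Theorem~\ref{structure}, $V$ is a simple $\Lambda_\R(X)$-module, and $\Sf\cong\Sf_{X,V}$.
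\end{pf}

Since $V$ is finitely generated over $\R$, its annihilator in $\R$ is a maximal ideal, by Nakayama's lemma. This ideal also kills $\Sf_{X,V}$. So we lose nothing by taking $\R$ to be a field $\F$ from now on.

\para\label{data} Suppose that $\F$ is algebraically closed. Fix a homomorphism $c\mapsto\tilde c$ from the roots of unity of $k$ to $\F^\times$, injective on those of order prime to $\ell$. By a \emph{quintuple} $(L,u,Q,\alpha,W)$ we mean the following data:
\begin{itemize}
\item a finite $p$-group $L$, and an automorphism $u$ of $L$ of order prime to $p$ and to $\ell$;
\item an $\ell$-subgroup $Q$ of $C_{\Aut(L)}(u)$ of order prime to $p$, and a class $\alpha\in H^2(Q,k^\times)$;
\item a simple $\F[N/A]$-module $W$, where $A=\gen u\times Q$, and $N$ is the stabilizer of $(u,Q,\alpha)$ in $\Out(L)$.
\end{itemize}
Restriction identifies $H^2(A,k^\times)$ with $H^2(Q,k^\times)$, so we get a triple $X=(L,A,\alpha)$. Let $\Out(X)_u$ be the preimage of $N/A$ in $\Out(X)$, and let $\hat u\in\hA$ lift $u$.

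If $f=(\gamma,\theta)\in\Aut(X)$ and $\gamma$ commutes with $u$, then $\theta(\hat u)=\nu(f)\hat u$ for a root of unity $\nu(f)\in k^\times$. Since $u$ and $Q$ have coprime orders, $\hat u$ is central in $\hA$. So $\nu$ is a character of $\Out(X)_u$, and $\nu(\chi)=\chi(u)$ for $\chi\in A^\natural$. We set
$$V=\Ind_{\Out(X)_u}^{\Out(X)}(\tilde\nu\otimes W).$$

\begin{theorem}\label{quintuples}
Let $\F$ be algebraically closed, of any characteristic. Then $V$ is a simple $\Lambda_\F(X)$-module. The functors $\Sf_{L,u,Q,\alpha,W}:=\Sf_{X,V}$, for quintuples up to isomorphism, form a complete irredundant list of the simple diagonal $p$-permutation functors over $\F$.
\end{theorem}
\begin{pf}
Let $X=(L,A,\alpha)$ be any triple, and $V$ be a simple $\F\Out(X)$-module. Its restriction to $A^\natural$ is a sum of conjugates of a character $\omega_u:\chi\mapsto\widetilde{\chi(u)}$, where $u$ lies in the $\ell'$-part of $A/[A,A]$. So $V$ is a $\Lambda_\F(X)$-module if and only if $\omega_u(\sigma_S)=0$ for all $S$. This equality is automatic if $|S|=\ell$. If $|S|\neq\ell$, it holds if and only if $S$ is non-trivial on $u$.

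The condition is therefore that $u$ generates the $\ell'$-part of $A/[A,A]$. Since $A$ is nilpotent, this means that $A=\gen u\times Q$, with $Q$ an $\ell$-group. In that case $\Out(X)_u$ is the stabilizer of $\omega_u$, and $\tilde\nu$ extends $\omega_u$ to it. By Clifford theory, $W\mapsto\Ind(\tilde\nu\otimes W)$ is a bijection from the simple $\F[N/A]$-modules to the simple modules lying over $\omega_u$. The module $V$ determines $(u,W)$ up to conjugation by $\Out(X)$. We conclude by Theorem~\ref{classification}.
\end{pf}

If $\ell\in\{0,p\}$, then $Q=1$, and $N/A$ is the group $\Out(L,u)$ of \cite{BY22,BY24}. We then write $\Sf_{L,u,W}$, and we recover the parametrization of these papers, up to a convention which exchanges $u$ and $u^{-1}$.

\para\label{local} We turn to evaluations, over an arbitrary field $\F$. Fix $X$, a minimal realization $(H,e)$, and a finite group $G$. The group $G\times K$ acts on $\Inj(L,G)$ by $(g,t)\varphi=i_g\varphi i_t^{-1}$. Its orbits correspond to the conjugacy classes of diagonal subgroups of order $|L|$ of $G\times H$. The stabilizer $N_\varphi$ of $\varphi$ is a complement to $\Delta_\varphi(L)$ in its normalizer, and it has the normal $p$-subgroup $Z_\varphi=\varphi(Z(L))\times1$. We set $\ov N_\varphi=N_\varphi/Z_\varphi$, and
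$$U(\varphi)=U[\Delta_\varphi(L)]_{Z_\varphi}$$
for a bimodule $U$ in $\TD(G,X)$. Call a $k\ov N_\varphi$-module \emph{admissible} if $(1,z)$ acts on it by $\lambda(z)^{-1}$, for all $z\in Z$.

By~\ref{broue}, $U\mapsto(\varphi,U(\varphi))$ is a bijection from $\Omega_X(G)$ to the $(G\times K)$-classes of pairs formed by an embedding $\varphi$ and an admissible indecomposable projective $k\ov N_\varphi$-module. We may equally use the simple top of $U(\varphi)$ as second term. An admissible module is also a module over the stabilizer $\widehat N_\varphi$ of $\varphi$ in $G\times\hA$, with $(1,c)$ acting by $c^{-1}$ for $c\in k^\times$. For $f=(\gamma,\theta)\in\Aut(X)$ we then have
\begin{equation}\label{transport}
(Uf)(\varphi)=U(\varphi\gamma^{-1}),\quad\text{with $(g,t)\in\widehat N_\varphi$ acting as $(g,\theta(t))$}.
\end{equation}

For indecomposable $U,U'$ in $\TD(G,X)$, set
$$\mathsf c(U',U)=\sum_{\varphi}\dim_k\Hom_{k\ov N_\varphi}\big(U'(\varphi),U(\varphi)\big),$$
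where $\varphi$ runs through representatives of the $(G\times K)$-orbits. This number is zero unless $U,U'\in\Omega_X(G)$. Let $\Out(X)$ act on the left on $\Omega_X(G)$ by $f\cdot U=Uf^{-1}$. By~\eqref{transport}, the endomorphism
$$\mathsf c:U\mapsto\sum_{U'}\mathsf c(U',U)\,U'$$
of $\F\Omega_X(G)$ commutes with this action. Its matrix is a direct sum of Cartan matrices of blocks of the groups $\ov N_\varphi$.

\begin{lemma}\label{multiplicity}
The multiplicity of $kHe$ as a direct summand of $U'^*\circ U$ is $\mathsf c(U',U)$.
\end{lemma}
\begin{pf}
Apply~\ref{local} first to $G=H$ and to the inclusion $\iota:L\to H$. Here $\ov N_\iota=(Z\times1)\times\Delta(K)$ is a $p'$-group, and $(kHe)(\iota)$ is one dimensional, with trivial action of $\Delta(K)$. So the multiplicity of $kHe$ in a bimodule $M$ of $\TD(X,X)$ is the dimension of the coinvariants of $M[\Delta(L)]$ under $(Z(L)\times1)\rtimes\Delta(K)$.

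Let $\Delta^o_\varphi(L)=\{(x,\varphi(x))\mid x\in L\}$. The rule $\Br(w)\otimes\Br(u)\mapsto\Br(w\otimes u)$ defines a map
$$\Big(\bigoplus_{\varphi\in\Inj(L,G)}U'^*[\Delta_\varphi^o(L)]\otimes_kU[\Delta_\varphi(L)]\Big)_G\longrightarrow(U'^*\otimes_{kG}U)[\Delta(L)],$$
since the tensor product of a fixed element with a proper relative trace is a proper relative trace. This map is an isomorphism (see also \cite{BP}). Indeed it is natural in the restrictions of $U'^*$ to $L\times G$ and of $U$ to $G\times L$. These restrictions are summands of permutation modules on bisets $\mathcal U'$ and $\mathcal U$ which are free on both sides, so it suffices to treat such bisets. An element $[w,u]$ of $\mathcal U'\times_G\mathcal U$ is fixed by $\Delta(L)$ if and only if there is $\varphi\in\Inj(L,G)$, necessarily unique, such that $xw=w\varphi(x)$ and $\varphi(x)u=ux$ for all $x\in L$. So our map sends a basis bijectively to a basis.

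On the left hand side, $Z(L)\times1$ acts on the first factors through $Z_\varphi$, and $\Delta(K)$ acts diagonally, permuting the summands. Moreover $(U'[\Delta_\varphi(L)]^*)_{Z_\varphi}\cong U'(\varphi)^*$, by~\ref{broue}. So the required coinvariants form the space
$$\bigoplus_\varphi\big(U'(\varphi)^*\otimes_kU(\varphi)\big)_{\ov N_\varphi},$$
where $\varphi$ runs through representatives of the $(G\times K)$-orbits. These tensor products are projective, so their coinvariants and invariants have the same dimension.
\end{pf}

For a central idempotent $b$ of $kG$, let $\Omega_X(G,b)$ be the set of $U\in\Omega_X(G)$ with $bU=U$. By Lemma~\ref{multiplicity}, its span is stable under $\mathsf c$. We set $\Cart_X(G,b)=\mathsf c\big(\F\Omega_X(G,b)\big)$.

\begin{theorem}\label{evaluation}
Let $\F$ be any field, and $V$ be a simple $\Lambda_\F(X)$-module. Then
$$\Sf_{X,V}(G,b)\cong\Tr_1^{\Out(X)}\big(\Cart_X(G,b)\otimes V\big).$$
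If $\ell\neq p$, then $\Cart_X(G,b)=\F\Omega_X(G,b)$.
\end{theorem}
\begin{pf}
In~\ref{general}, let $w$ run through the duals $U'^*$ of the indecomposable bimodules $U'$ in $\TD(G,X)$ with $bU'=U'$. By Theorem~\ref{structure}, only the summands $B_f$ of $U'^*\circ U$ can act non-trivially on $V$. The multiplicity of $B_f$ in $U'^*\circ U$ is that of $kHe$ in $U'^*\circ Uf^{-1}$. So Lemma~\ref{multiplicity} gives
$$(U'^*\circ U)v=\sum_{f\in\Out(X)}\mathsf c(U',f\cdot U)\,fv.$$
Hence $\Sf_{X,V}(G,b)$ is isomorphic to the subspace of $\F\Omega_X(G,b)\otimes V$ spanned by the elements
$$\sum_f\mathsf c(f\cdot U)\otimes fv=\Tr_1^{\Out(X)}\big(\mathsf c(U)\otimes v\big).$$
The last assertion holds because the determinant of the Cartan matrix of a block is a power of $p$.
\end{pf}

For the rest of the section, $\F$ is algebraically closed and the notation is that of~\ref{data}. By~\ref{trace}, we then have
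\begin{equation}\label{reduced formula}
\Sf_{L,u,Q,\alpha,W}(G,b)\cong\Tr_1^{\Out(X)_u}\big(\Cart_X(G,b)\otimes\tilde\nu\otimes W\big).
\end{equation}

\para\label{Sigma} Let $\Sigma_L(G,b)$ be the set of $G$-classes $x=[\varphi,M]$, where $\varphi\in\Inj(L,G)$ has image $P$, and $M$ is a simple $kC_G(P)\Br_P(b)$-module. The group $\Out(L)$ acts on this set by $\gamma[\varphi,M]=[\varphi\gamma^{-1},M]$. Let $N_G(P,M)$ be the inertia group of $M$ in $N_G(P)$. Then $\varphi$ identifies the stabilizer $\Gamma_x$ of $x$ with $N_G(P,M)/PC_G(P)$.

View $M$ as a $PC_G(P)$-module on which $P$ acts trivially, and write $h_M$ for the action of $h$. Consider the group of pairs $(g,m)\in N_G(P,M)\times\GL(M)$ such that $mh_Mm^{-1}=(ghg^{-1})_M$ for all $h\in PC_G(P)$. Let $\widehat\Gamma_x$ be its quotient by the subgroup of the pairs $(h,h_M)$. This is a central extension of $\Gamma_x$ by $k^\times$, which we embed by $c\mapsto(1,c^{-1})$. Its class $\alpha_x\in H^2(\Gamma_x,k^\times)$ is the Clifford class of $M$.

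Let $\Sigma_L(G,b)^{A,\alpha}$ be the set of $x$ such that $A\leq\Gamma_x$ and $\alpha_x$ restricts to $\alpha$. This set is stable under $N$. For such an $x$, and $n\in N_x=N\cap\Gamma_x$, we set $\varepsilon_x(n)=\hat n\hat u\hat n^{-1}\hat u^{-1}\in k^\times$, where $\hat n$ and $\hat u$ are lifts to $\widehat\Gamma_x$.

\begin{theorem}\label{cross}
Assume that $\ell\neq p$. Then $\varepsilon_x$ is a character of $N_x/A$, and
$$\Sf_{L,u,Q,\alpha,W}(G,b)\cong\bigoplus_x\Tr_1^{N_x/A}(\tilde\varepsilon_x\otimes W),$$
where $x$ runs through representatives of the $N$-orbits on $\Sigma_L(G,b)^{A,\alpha}$.
\end{theorem}
\begin{pf}
By~\eqref{reduced formula}, Theorem~\ref{evaluation} and~\ref{trace}, the left hand side is the direct sum of the spaces $\Tr_1^{\mathcal O_U}(\tilde\nu\otimes W)$. Here $U$ runs through representatives of the $\Out(X)_u$-orbits on $\Omega_X(G,b)$, and $\mathcal O_U$ is the stabilizer of $U$. If $\mathcal O_U\cap A^\natural\ne1$, this trace factors through some $\sigma_S$, so it vanishes.

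Let $U$ correspond to $\varphi$ and to an admissible simple module $\widetilde M$. The quotient of $N_\varphi$ by $C=C_G(P)\times Z$ is a subgroup $A_\varphi$ of $A$, and $A^\natural$ acts by tensoring $\widetilde M$ with characters. We claim that if $\mathcal O_U\cap A^\natural=1$, then $A_\varphi=A$ and $\widetilde M$ is simple on $C$.

If $A_\varphi<A$, some non-trivial $\chi\in A^\natural$ is trivial on $A_\varphi$, and it fixes $U$. Suppose that $A_\varphi=A$ and that $\widetilde M$ is not simple on $C$. As $A$ is nilpotent, there are normal subgroups $C\leq C_1<C_2$ of $N_\varphi$, with $q=|C_2:C_1|$ prime, such that $\widetilde M$ is simple on $C_2$ but not on $C_1$. By Clifford theory, the restriction of $\widetilde M$ to $C_1$ is then a sum of $q$ non-isomorphic simple modules. So $\widetilde M$ is induced from a subgroup of index $q$ containing $C$. This subgroup is normal, since $A$ is nilpotent, so a character of $A$ of order $q$ fixes $U$. This proves the claim.

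It remains to consider those $U$ for which $A_\varphi=A$ and $\widetilde M$ restricts to a simple $kC_G(P)$-module $M$. Then $x=[\varphi,M]$ is fixed by $A$, and $bU=U$ if and only if $x\in\Sigma_L(G,b)$. Let $\rho$ be the representation of $\widehat N_\varphi$ on $\widetilde M$. The rule
$$j(t)=\big(g,\rho(g,t)\big),\qquad\text{for }(g,t)\in\widehat N_\varphi,$$
defines a homomorphism $j:\hA\to\widehat\Gamma_x$ which is the identity on $k^\times$ and lifts the inclusion of $A$. Conversely, each such $j$ defines an admissible extension $\rho$ of $M$, and distinct extensions are non-isomorphic, by Schur's lemma. Such maps $j$ exist if and only if $\alpha_x$ restricts to $\alpha$, and they are then permuted simply transitively by $A^\natural$.

So the $\Out(X)_u$-orbits of these $U$ correspond to the $N$-orbits on $\Sigma_L(G,b)^{A,\alpha}$, and $\mathcal O_U$ maps isomorphically onto $N_x/A$. Let $f=(\gamma,\theta)$ represent an element of $\mathcal O_U$, and let $n\in N_x$ be the class of $\gamma$. Choose $g\in G$ with $i_g\varphi=\varphi\gamma$. By~\eqref{transport}, the isomorphism $Uf\cong U$ yields $m\in\GL(M)$ such that
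$$m\rho(h,t)m^{-1}=\rho\big(ghg^{-1},\theta(t)\big)\qquad\text{for all }(h,t)\in\widehat N_\varphi.$$
Thus $\hat n=(g,m)$ lifts $n$, and $j(\theta(t))=\hat nj(t)\hat n^{-1}$. Taking $t=\hat u$ gives $\nu(f)=\varepsilon_x(n)$, which completes the proof.
\end{pf}

For $P\leq G$ and $s\in N_G(P)$, we write $N_G(P,s)$ and $C_G(P,s)$ for the centralizers of $s$ in $N_G(P)$ and $C_G(P)$. The case $\ell=0$ of the next theorem is contained in \cite{BY22}.

\begin{theorem}\label{equal}
Assume that $\ell\in\{0,p\}$. Then
$$\Sf_{L,u,W}(G)\cong\bigoplus_{(P,s)}\Tr_1^{N_G(P,s)/\gen sC_P(s)C_G(P,s)}(W).$$
Here $(P,s)$ runs through representatives of the $G$-classes of pairs of a $p$-subgroup $P$ and a $p'$-element $s\in N_G(P)$, such that $(P,i_s)\cong(L,u)$ and $|C_G(P,s):C_{Z(P)}(s)|\neq0$ in $\F$. The action on $W$ is obtained from any isomorphism $(P,i_s)\cong(L,u)$.
\end{theorem}
\begin{pf}
Let $\Gamma$ be a finite group. Brauer characters identify the Grothendieck group of $k\Gamma$-modules, tensored with $\F$, with the $\F$-valued class functions on the $p'$-elements of $\Gamma$. The image of the Cartan map consists of the functions supported on the elements $y$ with $|C_\Gamma(y)|\neq0$ in $\F$ (compare \cite[Proposition 6.8]{BY24}). Indeed, the value at $y$ of a projective character is divisible by $|C_\Gamma(y)|_p$. Conversely, by inducing from $\gen y$, we see that this image contains $|C_\Gamma(y)|$ times the characteristic function of the class of $y$.

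Here $K=A=\gen u$. The $p'$-classes of $N_\varphi$ and $\ov N_\varphi$ are in bijection. So $\Cart_X(G,1)$ is the space of $(G\times A)$-invariant functions $\xi(\varphi,s,t)$, where $(s,t)$ is a $p'$-element of $N_\varphi$ whose image in $\ov N_\varphi$ has a centralizer of order non-zero in $\F$.

We have $\Out(X)_u=A^\natural\times\Out(L,u)$, where the second factor comes from the automorphisms $(\gamma,\Id)$ with $\gamma\in C_{\Aut(L)}(u)$. The character $\nu$ is trivial on this factor. By~\eqref{transport}, such a $\gamma$ acts through $(\varphi,s,t)\mapsto(\varphi\gamma^{-1},s,t)$, while $\chi\in A^\natural$ multiplies $\xi$ by $\widetilde{\chi(t)}$. So on $\Cart_X(G,1)\otimes\tilde\nu$, the operator $\Tr_1^{A^\natural}$ is $|A|$ times the projection onto the functions supported on $t=u^{-1}$.

Replace $s$ by $s^{-1}$. The image of this projection becomes the permutation module on the $G$-classes of pairs $(\varphi,s)$ with $i_s\varphi=\varphi u$, subject to the condition on centralizers. Set $P=\varphi(L)$. By coprime action, the centralizer of $(s,u)$ in $\ov N_\varphi$ has order $|A|\,|C_G(P,s):C_{Z(P)}(s)|$. The orbits of $\Out(L,u)$ on these classes therefore correspond to the classes of pairs $(P,s)$ in the statement. The stabilizer of the class of $(\varphi,s)$ is the image of $N_G(P,s)$ in $\Out(L,u)$. By coprime action again, the kernel of the map from $N_G(P,s)$ to $\Out(L,u)$ is $\gen sC_P(s)C_G(P,s)$. Now apply~\eqref{reduced formula} and~\ref{trace}.
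\end{pf}

\begin{remark}\label{amend}
For $u\neq1$, the formula printed in Assertion 2 of \cite[Theorem 5.25]{BY24} needs to be amended. It uses the Cartan map of $C_G(P)/Z(P)$, which forgets the action of $u$.

For example, let $\ell=p=3$, let $L=C_3$, and let $u$ be inversion. Let $G=(C_3\times C_3)\rtimes C_2$, where $C_2$ acts by inversion. For each $P\leq G$ of order 3, the Cartan matrix of $C_G(P)/Z(P)\cong C_3$ is $(3)$. So that formula, read literally, gives $\Sf_{L,u,\F}(G)=0$, while Theorem~\ref{equal} gives dimension~4. The non-vanishing can also be seen directly. Embed $H=L\rtimes\gen u$ in $G$. As a $(kH,kH)$-bimodule, $kG$ is the sum of $kH$ and of a bimodule which factors through $L$. So induction to $G$ followed by restriction is the identity of $\Sf_{L,u,\F}(H)\ne0$.
\end{remark}

\section{Examples}
In this section $\F$ is algebraically closed.

\para\textbf{Non-isomorphic minimal groups.} Let $p$ be odd and $\ell=2$. Let $L=C_p\times C_p$, let $Q\leq\GL_2(p)$ be the group of diagonal matrices with entries $\pm1$, and let $\alpha$ be the non-trivial element of $H^2(Q,k^\times)$. Both $D_8$ and $Q_8$ are central extensions of $Q$ whose centre equals their derived subgroup. So $L\rtimes D_8$ and $L\rtimes Q_8$ both give minimal realizations of $(L,Q,\alpha)$. By Theorem~\ref{classification}, both are minimal groups of $\Sf_{L,1,Q,\alpha,\F}$. This cannot occur in characteristic $0$ or $p$. The same phenomenon was found for fibered biset functors by Romero \cite{Ro}, and by Boltje and Co\c skun \cite{BC}.

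\para\textbf{The case $W=\F$.} Assume that $\ell\neq p$, and let $x=[\varphi,M]\in\Sigma_L(G,b)$, with $P=\varphi(L)$. If $Q$ is a Sylow $\ell$-subgroup of $\Gamma_x$, the isomorphism class of the triple $(L,Q,\alpha_x|_Q)$ depends only on $(P,M)$. We call it the \emph{$\ell$-type} of $(P,M)$. The following statements are companions to \cite[Corollary 6.14]{BY24}.

\begin{corollary}\label{trivial W}
\begin{enumerate}
\item If $\ell\neq p$, then $\dim\Sf_{L,1,Q,\alpha,\F}(G,b)$ is the number of $G$-classes of pairs $(P,M)$ of $\ell$-type $(L,Q,\alpha)$, where $P$ is a $p$-subgroup of $G$ and $M$ is a simple $kC_G(P)\Br_P(b)$-module.
\item If $\ell=p$, then $\dim\Sf_{L,u,\F}(G)$ is the number of $G$-classes of pairs $(P,s)$, where $s\in N_G(P)$ is a $p'$-element, $(P,i_s)\cong(L,u)$, and $C_P(s)$ is a Sylow $p$-subgroup of $N_G(P,s)$.
\end{enumerate}
\end{corollary}
\begin{pf}
1. In Theorem~\ref{cross} we have $\varepsilon_x=1$. Also $N_x=N_{\Gamma_x}(Q)$, since $\alpha$ is restricted from $\Gamma_x$. So $x$ contributes 1 if $N_{\Gamma_x}(Q)/Q$ is an $\ell'$-group, that is, if $Q$ is a Sylow $\ell$-subgroup of $\Gamma_x$. Otherwise it contributes 0. The $\Out(L)$-orbits on $\Sigma_L(G,b)$ are the $G$-classes of pairs $(P,M)$ with $P\cong L$. By Sylow's theorem, such an orbit contains exactly one $N$-orbit of contributing elements if its $\ell$-type is $(L,Q,\alpha)$, and none otherwise.

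2. In Theorem~\ref{equal}, a pair $(P,s)$ contributes 1 if and only if both $|C_G(P,s):C_{Z(P)}(s)|$ and $|N_G(P,s):\gen sC_P(s)C_G(P,s)|$ are prime to $p$. This means that $|N_G(P,s):C_P(s)|$ is prime to $p$.
\end{pf}

\para\label{criterion}\textbf{Functorial equivalence.} Two pairs $(G,b)$ and $(G',b')$ are functorially equivalent over $\F$ if and only if $\dim\Sf(G,b)=\dim\Sf(G',b')$ for all simple functors $\Sf$. Indeed, the endomorphism algebra of the formal direct sum $G\oplus G'$ is finite dimensional, and its simple modules are the non-zero spaces $\Sf(G)\oplus\Sf(G')$. Two idempotents of such an algebra are isomorphic if and only if they have the same rank on every simple module. So the formulas of Section~5 give a numerical criterion for functorial equivalence in every characteristic.

Let $b$ be a block, with maximal Brauer pair $(D,e_D)$. The algebra $kC_G(D)e_D$ has a unique simple module $M$. For $x=[\Id,M]\in\Sigma_D(G,b)$, the group $\Gamma_x$ is the inertial quotient of $b$, and $\alpha_x$ is its K\"ulshammer--Puig class, up to a sign convention. These invariants are preserved by $p$-permutation equivalences \cite[Theorem 13.4]{BP}. Their $\ell$-parts are already preserved by a weaker relation.

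\begin{corollary}\label{KP}
Assume that $\ell\neq0,p$. If two blocks are functorially equivalent over $\F$, then they give isomorphic triples $(D,Q,\kappa|_Q)$. Here $D$ is a defect group, $Q$ is a Sylow $\ell$-subgroup of the inertial quotient, and $\kappa$ is the K\"ulshammer--Puig class.
\end{corollary}
\begin{pf}
The maximal Brauer pairs of $b$ are conjugate. So among the pairs $(P,M)$ of Corollary~\ref{trivial W}, those with $|P|$ largest form one $G$-class, of $\ell$-type $(D,Q,\kappa|_Q)$. This triple is therefore the only one with first term of largest order among the triples $(L,Q',\alpha)$ such that $\Sf_{L,1,Q',\alpha,\F}(G,b)\neq0$.
\end{pf}

\begin{proposition}\label{example}
For each prime $q\neq p$, there are two blocks with abelian defect groups which are functorially equivalent over $\F$ when $\ell\in\{0,p\}$, but not when $\ell=q$.
\end{proposition}
\begin{pf}
We use a group of the kind which Saltman \cite{Sa} applied to Noether's problem. Let $v_1,\dots,v_4$ be the standard basis of $\F_q^4$. Let $K$ be the set $\F_q^4\times\bigwedge^2\F_q^4$, with product
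$$(x,w)(x',w')=\Big(x+x',\ w+w'+\sum_{i<j}x_ix'_j\,v_i\wedge v_j\Big).$$
The commutator of these two elements is $(0,x\wedge x')$. So the central subgroup $Z$ generated by $(0,v_1\wedge v_2+v_3\wedge v_4)$ lies in $[K,K]$, but contains no non-trivial commutator.

Set $Q=K/Z$. Let $D$ be the regular module of $Q$ over $\Z/p\Z$, and set $G=D\rtimes K$. Let $\lambda\in Z^\natural$ be non-trivial. The block $(G,e_\lambda)$ has K\"ulshammer--Puig class of order $q$, by Lemma~\ref{minimal}, while the principal block $(G,e_1)$ has trivial class. Both have inertial quotient $Q$. By Corollary~\ref{KP}, they are not functorially equivalent when $\ell=q$.

Now let $\ell\in\{0,p\}$. If $s\in G$ and $1\neq z\in Z$, then $s$ and $zs$ are not conjugate, as one sees by projecting onto $K$. So there is a class function $\eta:G\to\F^\times$ with $\eta(zs)=\widetilde{\lambda(z)}\eta(s)$ for all $z\in Z$. Let $X=(L,\gen u,1)$. In the notation of the proof of Theorem~\ref{equal}, and for $\mu\in Z^\natural$, the space $\Cart_X(G,e_\mu)$ consists of the functions $\xi$ with
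$$\xi(\varphi,zs,t)=\widetilde{\mu(z)}\,\xi(\varphi,s,t)\qquad\text{for all }z\in Z.$$
Multiplication by $\eta(s)$ is thus an $\Out(X)_u$-equivariant isomorphism from $\Cart_X(G,e_1)$ to $\Cart_X(G,e_\lambda)$. By~\eqref{reduced formula}, every simple functor has the same dimension at the two blocks. They are functorially equivalent by~\ref{criterion}.
\end{pf}

\begin{thebibliography}{99}
\bibitem{BBY} R.~Boltje, S.~Bouc and D.~Y\i lmaz. The $D^\Delta$-pair biset category. arXiv:2608.11780, 2026.
\bibitem{BC} R.~Boltje and O.~Co\c skun. Fibered biset functors. \emph{Adv. Math.}, 339:540--598, 2018.
\bibitem{BK} R.~Boltje and B.~K\"ulshammer. Explicit and canonical Dress induction. \emph{Algebr. Represent. Theory}, 8:731--746, 2005.
\bibitem{BP} R.~Boltje and P.~Perepelitsky. $p$-permutation equivalences between blocks of group algebras. arXiv:2007.09253, 2020.
\bibitem{Bo} S.~Bouc. Foncteurs d'ensembles munis d'une double action. \emph{J. Algebra}, 183:664--736, 1996.
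\bibitem{BY20} S.~Bouc and D.~Y\i lmaz. Diagonal $p$-permutation functors. arXiv:1907.12877, 2019.
\bibitem{BY22} S.~Bouc and D.~Y\i lmaz. Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks. arXiv:2201.12645, 2022.
\bibitem{BY24} S.~Bouc and D.~Y\i lmaz. Diagonal $p$-permutation functors in characteristic~$p$. arXiv:2411.05700, 2024. Statements and numbering refer to the version of November 2024.
\bibitem{Br} M.~Brou\'e. On Scott modules and $p$-permutation modules: an approach through the Brauer morphism. \emph{Proc. Amer. Math. Soc.}, 93:401--408, 1985.
\bibitem{Ro} N.~Romero. On fibred biset functors with fibres of order prime and four. arXiv:1208.3052, 2012.
\bibitem{Sa} D.~J.~Saltman. Noether's problem over an algebraically closed field. \emph{Invent. Math.}, 77:71--84, 1984.
\end{thebibliography}
\end{document}
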